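\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\swapnumbers
\newtheoremstyle{stat}{}{}{\itshape}{}{\scshape}{.}{.5em}{}
\newtheoremstyle{expl}{}{}{\upshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{stat}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{expl}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator{\ad}{ad}
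\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Ad}[1]{\medskip\noindent{\em Ad #1.}}

\title{Regular Lie--Poisson pencils on semisimple Lie algebras:\\ a short proof of the classification into two classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Many integrable systems are hamiltonian with respect to two Poisson structures whose sum is also Poisson, an observation that goes back to Magri \cite{Ma}. If both structures are linear, they amount to two Lie brackets on one vector space whose sum is a Lie bracket. Such pairs are called \emph{bi-Lie structures}. They have been used to integrate the $n$-dimensional rigid body \cite{Bo} and to construct integrable equations of chiral type \cite{GS}.

When the first bracket is semisimple, the basic sources of a second one are:
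\begin{enumerate}
\item[E1] the brackets $xAy-yAx$ on orthogonal and symplectic Lie algebras (see \cite{Bo,Pa});
\item[E2] decompositions into two subalgebras, such as a parabolic subalgebra and the opposite nilradical \cite{Pa0,Pa};
\item[E3] $\Z_m$-gradings whose zero component is split into two subalgebras \cite{GS}.
\end{enumerate}

A classification was undertaken by Panasyuk \cite{Pa}. He encodes the second bracket by a canonical operator $W$, called \emph{principal}, and treats the \emph{regular} structures: those for which $W$ preserves a root decomposition $\g=\h\oplus\bigoplus\g_\al$ and is diagonalizable on $\h$. To each root $\al$ he attaches an unordered pair $T_\al=\{ab\}$ of numbers, the \emph{times}, and he shows that these pairs obey selection rules under addition of roots. His main theorem says that the regular structures on a simple Lie algebra fall into two disjoint classes.
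\begin{itemize}
\item In Class I the operator $W$ is symmetric on $\h^\bot$ and acts on $\g_\al$ by $(a+b)/2$.
\item In Class II there are only two times, and $W|_{\h^\bot}$ has a nonzero antisymmetric part, constrained by a ``triangle rule''.
\end{itemize}
It also says that in each class the necessary conditions are sufficient, and it gives a criterion for two structures to be isomorphic.

The purpose of this paper is to prove all of this briefly and from the beginning. The statements and the terminology are Panasyuk's, but no result of \cite{Pa} is used. We need only Whitehead's lemmas and elementary properties of root systems. We know of no earlier proof other than that of \cite{Pa}, and we replace its three laborious steps as follows.
\begin{enumerate}
\item The selection rules are obtained in \cite{Pa} from a system of quadratic equations in six unknowns, which is solved case by case. We read them off from one cubic polynomial (Theorem \ref{cubic}).
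\item The separation of the classes is proved there first for type $A_n$, then along chains in Dynkin diagrams, and by inspection for $G_2$. We use one parity argument, valid in all types (Theorem \ref{two}).
\item The antisymmetric part of $W$ is controlled there by means of the list of maximal reductive subalgebras of maximal rank and a theorem on their isotropy representations. We use one summation over root strings (Lemma \ref{mean}).
\end{enumerate}
The third step gives more than is needed: every structure of Class II is of type E3 for a canonical inner automorphism. The main assertion of Conjecture 13.18 of \cite{Pa}, established there for $\mathfrak{sl}(n)$, follows for all simple Lie algebras. The conjectural list of Class I structures in \cite{Pa} is not addressed here.

Some ingredients come from elsewhere. The criterion of Lemma \ref{mainid} is due, in terms of the Nijenhuis torsion, to Kosmann-Schwarzbach and Magri \cite{KM}; see also \cite{GS}. We write it by letting $W$ act twice on the bracket, as is done by Vinberg \cite{Vi} and by Panyushev and Yakimova \cite{PY}. The latter relate this second action to the torsion and compute it for periodic gradings, a computation close to our proof of Item 1 of Theorem \ref{classII}. The description of Class II by an automorphism was suggested by Shi's characterization of alcoves \cite{Sh}, which the proof does not use.

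The paper is arranged as follows; the numbers in parentheses refer to the corresponding theorems in the arXiv version of \cite{Pa} of August 2012, whose numbering we use throughout. Section \ref{s2} introduces the principal operator (7.3, 7.5, 7.10). Section \ref{s3} derives the selection rules and finds the times and the centres (10.1, 10.3, 10.7). Section \ref{s4} separates the two classes (11.1). Sections \ref{s5} and \ref{s6} describe Class I (12.7) and Class II (13.7, 13.10). The Appendix, on which the proofs do not depend, compares our formulations with those of \cite{Pa}.

\section{Weak Nijenhuis operators and their principal form}\label{s2}

Throughout, $(\g,[,])$ is a complex semisimple Lie algebra with Killing form $B$. A number $v$ also stands for the operator $v\,\mathrm{Id}$. Whitehead's lemmas \cite[Ch.~III]{Ja} state that every derivation of $\g$ is inner and that every $2$-cocycle of $\g$ with values in $\g$ is a coboundary.

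\begin{defi}
A \emph{bi-Lie structure} on $\g$ is a Lie bracket $[,]'$ such that $[,]+[,]'$ is a Lie bracket. Two of them, $[,]'$ and $[,]'_1$, are \emph{isomorphic} if some $\varphi\in\Aut(\g)$ carries $[,]'$ to $u[,]'_1+v[,]$ with $u\ne0$. They are \emph{strongly isomorphic} if one can take $u=1$, $v=0$.
\end{defi}

An operator $W\in\End(\g)$ acts on multilinear maps $\psi:\g^k\to\g$ by
\[
(W\cdot\psi)(x_1,\dots,x_k)=\sum_i\psi(x_1,\dots,Wx_i,\dots,x_k)-W\psi(x_1,\dots,x_k).
\]
The coboundary of $W$ is $[,]_W:=W\cdot[,]$. If $[,]_W$ is a Lie bracket, $W$ is called a \emph{weak Nijenhuis operator} (WNO).

\begin{lemm}\label{mainid}
The bi-Lie structures on $\g$ are the brackets $[,]_W$ with $W$ a WNO. An operator $W$ is a WNO if and only if for some $M\in\End(\g)$
\begin{equation}\label{main}
W\cdot[,]_W=[,]_M .
\end{equation}
\end{lemm}

\noindent For skew bilinear maps let $J(\psi,\chi)(x,y,z)$ be the cyclic sum of $\psi(\chi(x,y),z)+\chi(\psi(x,y),z)$. The Jacobi identity for $\chi$ is $J(\chi,\chi)=0$, and the cocycle condition is $J([,],\chi)=0$. So a bi-Lie structure is a Lie bracket which is a cocycle, that is, a coboundary. Next, $W\cdot J(\psi,\chi)=J(W\cdot\psi,\chi)+J(\psi,W\cdot\chi)$. Applying $W$ twice to $J([,],[,])=0$ gives
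\[
J([,]_W,[,]_W)+J([,],W\cdot[,]_W)=0 .
\]
Hence $W$ is a WNO exactly when $W\cdot[,]_W$ is a cocycle, that is, a coboundary. \qed

\medskip
The form $\Tr(XY)$ on $\End(\g)$ restricts to the Killing form on $\ad\g$. Therefore $\End(\g)=\ad\g\oplus(\ad\g)^\bot$, and both summands are stable under $\Aut(\g)$ and under commutators with $\ad\g$. The elements of $(\ad\g)^\bot$ are called \emph{principal}, and $\pr$ denotes the projection onto them. Scalars are principal.

\begin{theo}\label{princ}
\begin{enumerate}
\item A bi-Lie structure equals $[,]_W$ for a unique principal $W$. For this $W$, a unique principal $M$ satisfies \eqref{main}.
\item Let $(W,M)$ and $(W_1,M_1)$ belong in this way to $[,]'$ and $[,]_1'$. An automorphism $\varphi$ carries $[,]'$ to $u[,]_1'+v[,]$ if and only if $\varphi W\varphi^{-1}=uW_1+v$. If $\varphi W\varphi^{-1}=W_1$, then $\varphi M\varphi^{-1}=M_1$.
\item $P=(M-W^2)/2$ is the only $B$-symmetric operator such that $[x,y]_P$ equals the Nijenhuis torsion $[Wx,Wy]-W[x,y]_W$.
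\end{enumerate}
\end{theo}

\Ad{1, 2} The kernel of $A\mapsto[,]_A$ is $\ad\g$. So this map is an $\Aut(\g)$-equivariant bijection from the principal operators to the coboundaries. It sends $\mathrm{Id}$ to $[,]$.

\Ad{3} (This item is not needed later.) Expanding, one finds that $W\cdot[,]_W-[,]_{W^2}$ is twice the torsion. So $P$ is a solution, and the others differ from it by the antisymmetric operators $\ad x$. Put $X=\ad x$ and $Y=\ad y$. With the first argument equal to $x$, identity \eqref{main} reads
\[
\ad(W^2x)+2[\ad Wx,W]+[[X,W],W]=\ad(Mx)+[X,M].
\]
Multiply by $Y$ and take the trace. As $[\ad Wx,W]$ and $[X,M]$ are principal, we get $2B(Px,y)=-\Tr([X,W][Y,W])$, which is symmetric in $x,y$. \qed

\section{Regular structures and their pairs of times}\label{s3}

Fix a Cartan subalgebra $\h$ with root system $R$. Define $H_\al\in\h$ by $B(H_\al,\cdot)=\al$. Choose $E_\al\in\g_\al$ with $B(E_\al,E_{-\al})=1$, so that $[E_\al,E_{-\al}]=H_\al$. A \emph{triangle} is a triple of roots with sum zero; any two of its members are linearly independent. Recall \cite[\S9.4]{Hu} that root strings are unbroken, and that $\al+\be\in R$ whenever $(\al,\be)<0$ and $\be\neq-\al$.

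Call $W$ \emph{diagonal} if it commutes with $\ad\h$, that is, if it preserves $\h$ and each $\g_\al$. In this case we write
\[
U=W|_\h,\qquad WE_\al=\la_\al E_\al,\qquad \ka_\al=\tfrac12(\la_\al-\la_{-\al}),\qquad c(\al,\be)=\la_\al+\la_\be-\la_{\al+\be},
\]
the last for $\al+\be\in R$. We also put $\h_t=\ker(U-t)$. Since $\Tr(W\ad E_\al)=0$ and $\Tr(W\ad H)=\sum\la_\al\al(H)$ for $H\in\h$, we have $\pr W=W-\ad\sum\la_\al H_\al$. In particular,
\begin{equation}\label{prcond}
W\text{ is principal}\iff\sum_{\al\in R}\la_\al\,\al=0 .
\end{equation}

\begin{defi}
A bi-Lie structure is \emph{regular} (with respect to $\h$) if its principal WNO is diagonal and $U$ is diagonalizable. We denote by $B^t$ and $\z^t$ the Killing form and the centre of the bracket $[,]^t=[,]'-t[,]$. A number $t$ is a \emph{time} of the structure if $B^t$ is degenerate.
\end{defi}

Regularity is equivalent to the condition $\h\subset\sum_t\z^t$, which serves as the definition in \cite{Pa}. Indeed, for the principal $W$ the two terms of $[x,\cdot]^t=\ad((W-t)x)+[\ad x,W]$ lie in $\ad\g$ and $(\ad\g)^\bot$ respectively. So $x\in\z^t$ if and only if $Wx=tx$ and $[\ad x,W]=0$.

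\begin{defi}
A \emph{pairs diagram} $\T$ assigns to each root an unordered pair $T_\al=T_{-\al}=\{ab\}$ of numbers, possibly equal, so that every triangle $\al,\be,\ga$ has one of two mutually exclusive types:
\begin{itemize}
\item[] \emph{type 1:} $T_\al=\{ab\}$, $T_\be=\{bc\}$, $T_\ga=\{ca\}$, with $a,b,c$ not necessarily distinct;
\item[] \emph{type 2:} $T_\al=T_\be=T_\ga=\{ab\}$, with $a\ne b$.
\end{itemize}
The numbers that occur are the \emph{times} of $\T$. The diagram is of \emph{Class II} if it has a triangle of type 2, and of \emph{Class I} otherwise. A pair $(U,\T)$ with $U\in\End(\h)$ diagonalizable is \emph{admissible} if $H_\al\in\h_a+\h_b$ whenever $T_\al=\{ab\}$.
\end{defi}

In an admissible pair every eigenvalue of $U$ is a time of $\T$, because the $H_\al$ span $\h$.

\begin{lemm}\label{system}
Let $W$ and $M$ be diagonal, with $ME_\al=\mu_\al E_\al$. Define $T_\al=\{ab\}$ and $q_\al(t)=(t-a)(t-b)$ by
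\begin{equation}\label{pairs}
a+b=\la_\al+\la_{-\al},\qquad a^2+b^2=\mu_\al+\mu_{-\al}.
\end{equation}
Then \eqref{main} is equivalent to the system
\[
{\rm(A)}\ \ M|_\h=U^2,\qquad{\rm(B)}\ \ q_\al(U)H_\al=0,\qquad{\rm(C)}\ \ c(\al,\be)^2=\mu_\al+\mu_\be-\mu_{\al+\be},
\]
where $\al\in R$ in {\rm(B)}, and $\al,\be,\al+\be\in R$ in {\rm(C)}.
\end{lemm}

\noindent For $H\in\h$ and $\al+\be\in R$ we have
\begin{equation}\label{table}
\begin{gathered}
{[H,E_\al]_W}=\al(UH)E_\al,\qquad [E_\al,E_{-\al}]_W=(a+b-U)H_\al,\\
[E_\al,E_\be]_W=c(\al,\be)[E_\al,E_\be],
\end{gathered}
\end{equation}
and all other brackets vanish. The formulas for $W\cdot[,]_W$ are the same, with $U$, $a+b-U$ and $c(\al,\be)$ replaced by their squares. Comparison with $[,]_M$ gives (A), (C) and
\[
(a+b-U)^2H_\al=(a^2+b^2-U^2)H_\al ,
\]
which is (B). \qed

\medskip
For the rest of this section, $W$ and $M$ are diagonal solutions of \eqref{main} with $U$ diagonalizable, and $T_\al$ is given by \eqref{pairs}. Then $[,]_W$ is regular, since $\pr W$ is diagonal and has the same restriction to $\h$. Conversely, the principal operators of any regular structure form such a solution: the automorphisms $\exp\ad H$, $H\in\h$, commute with $W$, hence with $M$ by Theorem \ref{princ}.

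\begin{theo}\label{cubic}
The family $\T=(T_\al)$ is a pairs diagram, and $(U,\T)$ is admissible. For every triangle $\al,\be,\ga$ we have $c(\al,\be)\in T_\al$ and
\[
\ka_\al+\ka_\be+\ka_\ga=\begin{cases}0&\text{in type 1},\\ \pm(a-b)/2&\text{in type 2}.\end{cases}
\]
\end{theo}

\noindent The inclusion $H_\al\in\h_a+\h_b$ is (B). For a polynomial $F$, let $p_k(F)$ be the sum of the $k$-th powers of its roots. Monic cubics with the same $p_1$ and $p_2$ differ by a constant.

Given a triangle, put $c_\ga=c(\al,\be)$ and $F_\ga(t)=(t-c_\ga)q_\ga(t)$, and define $c_\al,c_\be,F_\al,F_\be$ cyclically. By \eqref{pairs} and (C),
\[
p_1(F_\ga)=\la_\al+\la_\be+\la_\ga,\qquad p_2(F_\ga)=\mu_\al+\mu_\be+\mu_\ga .
\]
These expressions are symmetric, so $k=F_\ga-F_\al$ and $l=F_\ga-F_\be$ are constants. Apply $F_\ga(U)$ to $H_\al+H_\be+H_\ga=0$. By (B) the result is $kH_\al+lH_\be=0$, whence $k=l=0$. Thus the three cubics are one polynomial $F$.

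Let $F^-$ be the cubic of the triangle $-\al,-\be,-\ga$. It is also divisible by $q_\al,q_\be,q_\ga$. We have $\ka_\al+\ka_\be+\ka_\ga=(p_1(F)-p_1(F^-))/2$ and
\begin{equation}\label{sums}
p_k(F)+p_k(F^-)=p_k(q_\al)+p_k(q_\be)+p_k(q_\ga),\qquad k=1,2.
\end{equation}

Suppose $F=F^-$. Then $c_\al^k+c_\be^k+c_\ga^k=3p_k(F)-2p_k(F)=p_k(F)$ for $k=1,2$. So $F$ differs from $(t-c_\al)(t-c_\be)(t-c_\ga)$ by a constant, and evaluation at $c_\al$ shows that the constant is zero. Hence $T_\al=\{c_\be c_\ga\}$, $T_\be=\{c_\ga c_\al\}$, $T_\ga=\{c_\al c_\be\}$. This is type 1, and the sum of the $\ka$'s is zero.

Suppose $F\ne F^-$. Then each of $q_\al,q_\be,q_\ga$ is the greatest common divisor $q=(t-a)(t-b)$ of $F$ and $F^-$. Write $F=(t-c_\ga)q$ and $F^-=(t-c^-)q$, where $c^-\neq c_\ga$. Now \eqref{sums} says that $\{c_\ga c^-\}=\{ab\}$. This is type 2, and the sum of the $\ka$'s is $(c_\ga-c^-)/2=\pm(a-b)/2$. \qed

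\begin{theo}\label{times}
\begin{enumerate}
\item $B^t(E_\al,E_{-\al})=q_\al(t)$, and the times of $[,]_W$ are those of $\T$. In particular, $(U,\T)$ depends only on the bi-Lie structure and on $\h$.
\item The centre $\z^t$ is the sum of $\h_t$ and of those $\g_\al$ for which $T_\al=\{tt\}$ and $\al$ vanishes on every $\h_s$, $s\ne t$.
\end{enumerate}
\end{theo}

\Ad{1} The bracket $[,]^t=[,]_{W-t}$ is graded by the root lattice. So $B^t$ pairs $\g_\al$ only with $\g_{-\al}$, and $\h$ only with $\h$. By \eqref{table}, $B^t(H,H')=B((U-t)H,(U-t)H')$. By (B),
\[
(U-t)[E_\al,E_{-\al}]^t=(U-t)(a+b-t-U)H_\al=q_\al(t)H_\al .
\]
The invariance relation $B^t([H,E_\al]^t,E_{-\al})=B^t(H,[E_\al,E_{-\al}]^t)$ thus becomes
\[
\al((U-t)H)\,B^t(E_\al,E_{-\al})=\al((U-t)H)\,q_\al(t).
\]
This proves the formula when $U-t$ is invertible, and then for all $t$ by continuity. On $\h$ the form $B^t$ degenerates only at the eigenvalues of $U$, which are times of $\T$.

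\Ad{2} The centre is graded, and $\z^t\cap\h=\h_t$ by \eqref{table}. Let $E_\al\in\z^t$. Then $\al$ vanishes on $(U-t)\h=\sum_{s\ne t}\h_s$, and $(U-t)H_\al=(a+b-2t)H_\al$. Since $\al(H_\al)\ne0$, we get $a+b=2t$. Also $q_\al(t)=0$ by Item 1, so $a=b=t$. Conversely, if $T_\al=\{tt\}$, then $UH_\al=tH_\al$ and all $c(\al,\be)$ equal $t$, by Theorem \ref{cubic}. If moreover $\al((U-t)\h)=0$, then $E_\al\in\z^t$ by \eqref{table}. \qed

\medskip
The \emph{class} of a regular structure is defined as the class of its diagram. The next lemma locates the eigenvalues of its principal WNO.

\begin{lemm}\label{mean}
Let $W$ be principal and $T_\al=\{ab\}$. Then $\la_\al=(1-f)a+fb$ for some rational $f$ with $0<f<1$.
\end{lemm}

\noindent Put $n_\be=2(\be,\al)/(\al,\al)$. The reflection $\be\mapsto\be-n_\be\al$ permutes $R$ and reverses the sign of $n_\be$. So \eqref{prcond} gives
\[
0=\sum_{\be\in R}n_\be\la_\be=\sum_{n_\be>0}n_\be(\la_\be-\la_{\be-n_\be\al}).
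\]
We claim that $\la_\be-\la_{\be-n_\be\al}$ equals $n_\be\la_\al$ minus a sum of $n_\be$ numbers, each equal to $a$ or $b$. For $\be=\al$ it equals $2\la_\al-(a+b)$. For $\be\ne\al$, walk along the $\al$-string from $\be-n_\be\al$ to $\be$. Each step contributes $\la_{\de+\al}-\la_\de=\la_\al-c(\al,\de)$, and $c(\al,\de)\in T_\al$.

Therefore $\la_\al$ is the arithmetic mean of $\sum_{n_\be>0}n_\be^2$ numbers, each equal to $a$ or $b$. The term $\be=\al$ supplies both $a$ and $b$. \qed

\section{Separation of the two classes}\label{s4}

In this section $R$ is irreducible. A set $S\subset R$ is \emph{closed symmetric} if $S=-S$ and $(S+S)\cap R\subset S$.

\begin{lemm}\label{span}
If $S\ne R$ is closed symmetric, then $R\setminus S$ has the same linear span as $R$.
\end{lemm}

\noindent Let $V$ be the span of $R\setminus S$. If $\de\in S$ is not orthogonal to $V$, then $(\de,\ep)<0$ for some $\ep\in R\setminus S$. Then $\de+\ep$ is a root outside $S$, so $\de\in V$. Thus every root lies in $V$ or in $V^\bot$, and irreducibility gives $R\subset V$. \qed

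\begin{theo}\label{two}
A pairs diagram of Class II has exactly two times.
\end{theo}

\noindent Let $\al,\be,\ga$ be a triangle of type 2 with pair $\{ab\}$. Let $S$ be the set of roots whose pairs involve no time other than $a,b$. It is closed symmetric, because in any triangle each time of one pair occurs in one of the other two.

Suppose $S\ne R$. By Lemma \ref{span} there is $\de\in R\setminus S$ with $(\de,\al+\be)<0$. Exchanging $\al$ and $\be$ if necessary, we also have $(\de,\al)<0$. Then $\de$, $\de+\al$ and $\de+\al+\be$ are roots outside $S$.

Any two of these three roots differ by a root with pair $\{ab\}$, so they give rise to a triangle. This triangle has two members outside $S$, hence is of type 1. The pairs of the two roots are therefore $\{ac\}$ and $\{bc\}$, in some order, with $c\neq a,b$. So of any two of the three roots, exactly one has $a$ in its pair. For three roots this is impossible. \qed

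\section{Structures of Class I}\label{s5}

An admissible pair $(U,\T)$ defines a decomposition of $\g$ into the subspaces
\begin{equation}\label{quasi}
\g_{aa}=\h_a\oplus\bigoplus_{T_\al=\{aa\}}\g_\al,\qquad\g_{ab}=\g_{ba}=\bigoplus_{T_\al=\{ab\}}\g_\al\quad(a\ne b),
\end{equation}
from which the pair is recovered. By admissibility and the types of triangles, each $\g_{aa}$ is a subalgebra, and so is their sum. The sum is called the \emph{basic subalgebra}.

\begin{theo}\label{classI}
Let $\g$ be semisimple.
\begin{enumerate}
\item Let $(U,\T)$ be an admissible pair of Class I, and let $W$ act on each $\g_{ab}$, including the $\g_{aa}$, by $(a+b)/2$. Then $W$ is symmetric on $\h^\bot$ and is the principal WNO of a regular structure with admissible pair $(U,\T)$. Its times and centres are thus given by Theorem \ref{times}.
\item Every regular structure of Class I is obtained in this way.
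\item Two such structures, possibly with different Cartan subalgebras, are isomorphic if and only if there are $\varphi\in\Aut(\g)$ and $\chi(t)=ut+v$, $u\ne0$, with $\varphi(\g_{ab})=\g'_{\chi(a)\chi(b)}$ for all $a,b$. They are strongly isomorphic if and only if one can take $\chi(t)=t$.
\end{enumerate}
\end{theo}

\Ad{1} Let $M$ act on $\g_{ab}$ by $(a^2+b^2)/2$. Then \eqref{pairs} returns the given pairs, (A) is clear, and (B) is admissibility. If $T_\al=\{ab\}$, $T_\be=\{bc\}$ and $T_{\al+\be}=\{ac\}$, then both sides of (C) equal $b^2$. So $W$ is a WNO. The eigenvalues $\la_\al$ and $\mu_\al$ are even in $\al$. Hence $W$ is symmetric on $\h^\bot$, and both $W$ and $M$ are principal by \eqref{prcond}.

\Ad{2} Let $W$ be the principal WNO, and let $K$ act by $0$ on $\h$ and by $\ka_\al$ on $\g_\al$. By Theorem \ref{cubic} the $\ka$'s sum to zero on every triangle, so $K$ is a derivation. By \eqref{pairs}, $W-K$ is the operator of Item 1. It is principal and gives the same bracket as $W$, so it equals $W$.

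\Ad{3} The numbers $(a+b)/2$ and $(a^2+b^2)/2$ determine $\{ab\}$. So the $\g_{ab}$ are the joint eigenspaces of the principal operators $W$ and $M$. Renaming each time $t$ as $ut+v$ replaces $W$ by $uW+v$. Now apply Item 2 of Theorem \ref{princ}. \qed

\section{Structures of Class II}\label{s6}

In this section $\g$ is simple.

\begin{defi}\label{admsub}
An \emph{admissible pair of subalgebras} consists of subalgebras $\g_0^r=\h^r\oplus\bigoplus_{\al\in R^r}\g_\al$, $r=1,2$, such that:
\begin{itemize}
\item $\h=\h^1\oplus\h^2$, and $R^1,R^2$ are disjoint symmetric sets of roots;
\item the vector space sum $\g_0=\g_0^1\oplus\g_0^2$ is a subalgebra;
\item some triangle lies entirely outside $R_0=R^1\cup R^2$.
\end{itemize}
\end{defi}

The last condition fails exactly when the map equal to $1$ on $\g_0$ and to $-1$ on $\g_0^\bot$ is an automorphism. So it says that $\g_0$ is neither $\g$ nor the fixed subalgebra of an involution.

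Let $\Gamma=\Z R/\Z R_0$. The classes in $\Gamma$ of the roots outside $R_0$ are the \emph{quasiroots}. For a quasiroot $i$, let $\g_i\subset\g_0^\bot$ be the sum of the corresponding root spaces.

An automorphism which is the identity on $\h$ is determined by its scalars on the simple root spaces, so it equals $\exp\ad H$ for some $H\in\h$. Hence the automorphisms fixing $\g_0$ pointwise form the group $\mathrm{Hom}(\Gamma,\C^*)$, and the $\g_i$ are its weight spaces in $\g_0^\bot$. It follows that the $\g_i$ and the additive relations among the quasiroots depend on $\g_0$ alone, not on $\h$. Any $\varphi\in\Aut(\g)$ carries them to those of $\varphi(\g_0)$.

Given such a pair of subalgebras and numbers $t_1\ne t_2$, consider the following conditions on an operator $W$:
\begin{enumerate}
\item[(a)] $W$ acts on $\g_0^r$ by $t_r$, for $r=1,2$;
\item[(b)] $W$ acts on each $\g_i$ by a scalar $(t_1+t_2)/2+\ka_i$, where $\ka_{-i}=-\ka_i$;
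\item[(c)] $\ka_i+\ka_j+\ka_k=\pm(t_1-t_2)/2$ for all quasiroots with $i+j+k=0$.
\end{enumerate}
Condition (c) is the \emph{triangle rule}. The signs in it form the \emph{system of labels} $\Lab$ of $W$.

\begin{theo}\label{classII}
\begin{enumerate}
\item If $W$ satisfies {\rm(a)--(c)}, then $[,]_W$ is a regular structure of Class II, with $T_\al=\{t_rt_r\}$ for $\al\in R^r$ and $T_\al=\{t_1t_2\}$ for $\al\notin R_0$. Its times are $t_1,t_2$, its basic subalgebra is $\g_0$, and its centres are given by Theorem \ref{times}.
\item The principal WNO $W$ of any regular structure of Class II satisfies {\rm(a)--(c)}, where $t_1,t_2$ are the times and $\g_0^r=\g_{t_rt_r}=\ker(W-t_r)$. Moreover,
\[
\theta=\exp\Bigl(2\pi\I\,\frac{W-t_1}{t_2-t_1}\Bigr)
\]
is an inner automorphism of finite order $m>2$ with fixed subalgebra $\g_0$. On its eigenspace with eigenvalue $e^{2\pi\I\,p/m}$, $0<p<m$, the operator $W$ acts by $t_1+(t_2-t_1)p/m$.
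\item If $W$ satisfies {\rm(a)--(c)}, then so does $\pr W$, with the same data $(t_1,t_2,\g_0^1,\g_0^2,\Lab)$.
\item The structure with data $(t_1,t_2,\g_0^1,\g_0^2,\Lab)$ is isomorphic to the one with primed data if and only if some $\varphi\in\Aut(\g)$ carries $(\g_0^1,\g_0^2,\Lab)$ to $((\g_0^1)',(\g_0^2)',\Lab')$ or to $((\g_0^2)',(\g_0^1)',-\Lab')$. For a strong isomorphism the condition is the same, with the additional requirement that $(t_1,t_2)$ be $(t_1',t_2')$ in the first case and $(t_2',t_1')$ in the second.
\end{enumerate}
\end{theo}

\noindent The substitution $W\mapsto uW+v$, $t_r\mapsto ut_r+v$, $u\ne0$, preserves (a)--(c), the labels, and the property of being principal. So in Items 1--3 we may take $t_1=0$ and $t_2=1$. If $f_i$ is the eigenvalue of $W$ on $\g_i$, conditions (b) and (c) then become
\[
f_i+f_{-i}=1,\qquad f_i+f_j+f_k=1\ (\text{label }+)\ \text{ or }\ 2\ (\text{label }-).
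\]

\Ad{1} Apply Lemma \ref{system} with $M=W$. Formula \eqref{pairs} gives the stated pairs. Equations (A) and (B) hold because $U^2=U$ and $H_\al\in\h^r$ for $\al\in R^r$. Equation (C) asks that $c=\la_\al+\la_\be-\la_{-\ga}$ be $0$ or $1$ for every triangle $\al,\be,\ga$.
\begin{itemize}
\item If two of the roots lie in $R_0$, so does the third. Then two of them, and hence all three, lie in the same $R^r$. So $c=t_r$.
\item If exactly one lies in $R_0$, say in $R^r$, the other two have opposite classes in $\Gamma$. So $c=t_r$ if that root is $\al$ or $\be$, and $c=1-t_r$ if it is $\ga$.
\item If none lies in $R_0$, then $c=\la_\al+\la_\be+\la_\ga-1\in\{0,1\}$ by (c).
\end{itemize}
Triangles of the last kind exist and are of type 2, so the class is II.

\Ad{2} By Theorem \ref{two} there are only two times. The subalgebras $\g_0^r=\g_{t_rt_r}$ form an admissible pair, since a triangle of type 2 lies outside $R_0$. By Lemma \ref{mean}, $W$ acts on $\g_0^r$ by $t_r$, and $\la_\al$ is a rational number in $(0,1)$ for $\al\notin R_0$. In particular $\g_0^r=\ker(W-t_r)$.

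All the numbers $c(\al,\be)$ and $\la_\al+\la_{-\al}$ are integers, by Theorem \ref{cubic} and \eqref{pairs}. So $\theta=\exp(2\pi\I\,W)$ is an automorphism. It has finite order, its fixed subalgebra is $\g_0$, and it is inner because it fixes $\h$ pointwise. On $\g_0^\bot$ the eigenvalues of $W$ lie in $(0,1)$, so they are determined by those of $\theta$. This is the stated formula for $W$.

As $\theta$ acts through a character of $\Gamma$, the operator $W$ is a scalar $f_i\in(0,1)$ on each $\g_i$, and $f_i+f_{-i}$ and $f_i+f_j+f_k$ are integers. The first lies in $(0,2)$ and the second in $(0,3)$, which gives (b) and (c). Finally $m>2$, because three numbers equal to $1/2$ do not have an integer sum.

\Ad{3} By Items 1 and 2, $\pr W=W-\ad H$ satisfies (a)--(c) with the same $t_r$ and $\g_0^r$; here $H\in\h$. Comparing the two operators on $\g_0$ shows that $\al(H)=0$ for $\al\in R_0$. So $\al\mapsto\al(H)$ is an additive function on $\Gamma$, and subtracting it does not change the labels.

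\Ad{4} By Item 3 we may take both operators principal. By Item 2, a principal $W$ determines its data up to exchanging the indices $1$ and $2$, and this exchange reverses the labels. Conversely, the data determine the principal $W$. Indeed, the difference of two operators with the same data is diagonal and vanishes on $\g_0$. Its eigenvalues on the root spaces are odd in $\al$ and sum to zero on every triangle. So it is a derivation, and a principal derivation is zero.

Item 2 of Theorem \ref{princ} now gives the strong case. The general case follows, since the maps $t\mapsto ut+v$ act transitively on ordered pairs of distinct numbers. \qed

\medskip
The principal WNO of a Class I structure with times $t_1,t_2$ has no eigenvalues other than $t_1$, $t_2$ and $(t_1+t_2)/2$. In Class II the inequality $m>2$ provides another one. So the class does not depend on the choice of $\h$, and the proof of the classification is complete.

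The formula for $W$ in Item 2 is that of Golubchik and Sokolov \cite{GS}. It yields the main assertion of \cite[Conjecture 13.18]{Pa}, as well as a short proof of \cite[Theorem 13.19]{Pa}.

\begin{coro}\label{conj}
Let a regular structure of Class II be given.
\begin{enumerate}
\item For a suitable basis of $R$, a triangle outside $R_0$ has label $+$ if two of its roots are positive, and label $-$ if two are negative.
\item If $\g=\mathfrak{sl}(n)$, then $\g_0$ is a Levi subalgebra. The structure has a WNO which acts by $t_r$ on $\g_0^r$, and by $t_1$ and $t_2$ on the nilradicals of two opposite parabolic subalgebras with Levi part $\g_0$.
\end{enumerate}
\end{coro}

\noindent Take $W$ principal, $t_1=0$ and $t_2=1$. Write $\theta=\exp(2\pi\I\ad x)$, where $x\in\h$ and all $\al(x)$ are real. Then $R_0=\{\al:\al(x)\in\Z\}$, and for $\al\notin R_0$ the number $\la_\al$ is the fractional part of $\al(x)$.

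\Ad{1} Choose $x$ of minimal length modulo the coroot lattice. Since $|x-\al^\vee|^2=|x|^2+(1-\al(x))|\al^\vee|^2$, we have $\al(x)\le1$ for every root. Choose a basis of $R$ with $\al(x)\ge0$ on the positive roots. Then $\la_\al=\al(x)$ for positive $\al\notin R_0$. So $\la_\al+\la_\be+\la_{-\al-\be}=1$ for a triangle outside $R_0$ with $\al,\be$ positive. The opposite triangle has the opposite label.

\Ad{2} We may reduce the entries of the diagonal matrix $x$ modulo $1$ to $[0,1)$, and then subtract a scalar to restore trace zero. Now $|\al(x)|<1$ for all roots, so $\g_0$ is the centralizer of $x$. The operator $W-\ad x$ acts on $\g_\al$ by $0$ if $\al(x)>0$ and by $1$ if $\al(x)<0$. \qed

\section{Appendix: comparison with the original formulations}

\begin{rema}
Theorem 12.7 of \cite{Pa} is phrased in terms of the decompositions \eqref{quasi}, called there toral symmetric pairoid quasigradings and identified with admissible pairs in Lemma 12.6. They are defined by the relations
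\[
[\g_{ab},\g_{bc}]\subset\g_{ac}\ \ (a\ne c),\qquad[\g_{ab},\g_{ab}]\subset\g_{aa}+\g_{bb},\qquad[\g_{ab},\g_{cd}]=0\ \ (\text{disjoint pairs}).
\]
On root vectors these say precisely that $(U,\T)$ is admissible and of Class I. The third relation has to be read for root vectors only, since Cartan elements violate it already in \cite[Example 12.16]{Pa}. The same applies to the relation $[\g_0^1,\g_0^2]=0$ in Class II. This is why we have worked with admissible pairs.

That definition also asks that $\g_{ab}\ne0$ for distinct times $a,b$. For simple $\g$ this is automatic. Note first that non-orthogonal roots have a time in common. In Class I the roots whose pairs contain $a$ an even number of times form a closed symmetric set $S_a$. If $S_a=R$, the roots with pair $\{aa\}$ are orthogonal to all the others, contrary to irreducibility. So $S_a\ne R$, and likewise $S_b\neq R$. By Lemma \ref{span} there are non-orthogonal roots $\al\notin S_a$ and $\be\notin S_b$. Either one of them has the pair $\{ab\}$, or their pairs are $\{ac\}$ and $\{bc\}$, and then $\al+\be$ or $\al-\be$ has it.
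\end{rema}

\begin{rema}
Conjecture 13.18 of \cite{Pa} has two supplements. The second, on structures coming from automorphisms of finite order, is contained in Item 2 of Theorem \ref{classII}. The first predicts the conclusion of Item 2 of Corollary \ref{conj} whenever $\g_0$ is a Levi subalgebra, and it fails for $G_2$.

To see this, let $R_0$ consist of the long simple root and its negative. Then $\Gamma=\Z$, and the quasiroots are $\pm1,\pm2,\pm3$. Take $t_1=0$, $t_2=1$, $\g_0^1=\g_0$, and let $f_i$ be the fractional part of $2i/5$. Conditions (a)--(c) hold, and the triples $(1,1,-2)$ and $(1,2,-3)$ have opposite labels. For an operator of parabolic type these two labels agree. By Item 4 of Theorem \ref{classII}, the structures are not isomorphic.
\end{rema}

\begin{rema}
Example 13.17 of \cite{Pa} is a Class II structure on $E_7$ whose basic subalgebra is said not to be the fixed subalgebra of an inner automorphism of finite order. This would contradict Theorem \ref{classII}. However, $R_0$ is generated there by the nodes of the extended Dynkin diagram other than $\al_3$ and $\al_5$. So $\Gamma$ is $\Z^2/\Z(3,3)$ rather than $\Z_3\times\Z_3$. The subalgebra $\g_0$ is the fixed subalgebra of the inner automorphism which acts by $e^{2\pi\I/6}$ on $\g_{\al_3}$ and $\g_{\al_5}$, and trivially on $\h$ and on the other simple root spaces.
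\end{rema}

\end{document}
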